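\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\sign{\textsc{SignTutte}}
\def\calS{\mathcal{S}}
\def\calD{\mathcal{D}}
\def\calB{\mathcal{B}}

\begin{document}
\title{The sign of the Tutte polynomial:\\ a trichotomy off two line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix rationals $x$ and $y$. Any relative approximation to the Tutte polynomial
$T(G;x,y)$ reveals its sign. Goldberg and Jerrum determined the complexity of
this sign on much of the plane, leaving open an area around the origin, parts of
the lines $x=-1$ and $y=-1$, and an unbounded region connected with flows. We
show that, at every rational point off two line segments, the sign is computable
in polynomial time, or equivalent to an NP-complete problem, or \#P-hard. Around
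the origin the frontier consists of two parabolic arcs and an arc of the
hyperbola $(x-1)(y-1)=32/27$. On the easy side, frontier included, the polynomial
can be approximated with an NP oracle. The same holds on the segment $x=-1$,
$\frac12<y<1$, although the sign is \#P-hard on both sides of this segment. In
the flow region, the complexity depends only on whether some flow polynomial is
negative at $(x-1)(y-1)$.
\end{abstract}

\section{Summary of results}

The chromatic, flow and reliability polynomials of a graph, and its Potts
partition function, are all specialisations of the Tutte polynomial $T(G;x,y)$.
Goldberg and Jerrum~\cite{GJ08} asked how hard it is to approximate $T(G;x,y)$ at
each rational point. They found two levels of intractability: at some hard points
an NP oracle suffices, and at others approximation is \#P-hard. In a
sequel~\cite{GJ14} they traced the second level to the problem $\sign(x,y)$ of
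finding the sign of $T(G;x,y)$. This article treats the points that they left
unclassified.

Throughout, $q=(x-1)(y-1)$. The \emph{mirror image} of a set of points is
obtained by exchanging $x$ and~$y$. We need four sets.
\begin{itemize}
\item $\calS$ is the strip $x\ge1$, $-1\le y<0$, together with its mirror image.
\item $\calD$ is the set of points with $x,y<1$ and $q\le32/27$ such that
$y\ge x^2$ if $x<-\frac13$, and $x\ge y^2$ if $y<-\frac13$.
\item $\calB$ is the segment $x=-1$, $\frac12<y<1$, together with its mirror image.
\item $\Gamma$ is the segment $\{(-t,2t-1):1/\sqrt2<t<1\}$, together with its
mirror image.
\end{itemize}
Let $F(G;q)$ denote the flow polynomial.

\begin{theorem}\label{thm:main}
Let $(x,y)$ be a rational point outside~$\Gamma$.
\begin{enumerate}[(a)]
\item $\sign(x,y)$ is in FP if $x,y\ge0$; if $q=1$; at $(-1,-1)$, $(-1,0)$ and
$(0,-1)$; on $\calS\cup\calD\cup\calB$; and if $q$ is a positive integer and $x$
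or $y$ lies in $(0,1)$.
\item If $q\ge3$ is an integer and $xy=0$, then $\sign(x,y)$ is equivalent to
deciding $q$-colourability (for $y=0$) or the existence of a nowhere-zero $q$-flow
(for $x=0$). Each of these decision problems is in P or is NP-complete.
\item $\sign(x,y)$ is in FP if $0\le x<1$, $q>4$ is not an integer, and
$F(G;q)\ge0$ for every graph~$G$.
\item In all other cases $\sign(x,y)$ is \#P-hard.
\end{enumerate}
In cases (a) and (b), $T(G;x,y)$ has a randomised approximation scheme that runs
in polynomial time with an NP oracle.
\end{theorem}

Much of the theorem comes from~\cite{GJ14} (see Section~\ref{sec:prev}). The new
parts are these.
\begin{enumerate}[(1)]
\item The whole of $\calD$ is easy in the sense of~(a). For $q\ne1$, every
2-connected graph of large treewidth has the sign of $1-q$ there
(Theorem~\ref{thm:diamond}).
\item The segments $\calB$ are easy too (Theorem~\ref{thm:boundary}). This is the
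least expected result, since they run through the middle of a hard region. It is
asked in~\cite{GJ08} whether the whole boundary $x=-1$ is intractable, and
\cite{GJ14} leaves $11/27\le y<1$ open. For the sign, the threshold is $y=\frac12$.
\item Every other point with $|x|,|y|\le1$ is \#P-hard, unless it is listed
in~(a) or lies on~$\Gamma$ (Lemma~\ref{lem:escape}).
\item The half-lines $y=1$, $x<-1$ and $x=1$, $y<-1$ are \#P-hard
(Lemma~\ref{lem:q0}). The first was left open in~\cite{GJ08}.
\item The flow region has a dichotomy (Lemma~\ref{lem:flow}).
\end{enumerate}

This falls short of the full goal of~\cite{GJ08} in three ways. We do not classify
the points of~$\Gamma$. We do not determine which~$q$ satisfy the condition
in~(c), though some $q>5$ are known to violate it~\cite{JSal}. Most importantly,
we give no new FPRAS, so the NP oracle is not removed on $\calS$, $\calD$
or~$\calB$, nor in the ferromagnetic quadrant.

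\section{Definitions and context}

\subsection{The Tutte polynomial}

For a matroid $M$ with ground set $E$ and rank function $r$,
\[T(M;x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}.\]
For a graph, which may have loops and parallel edges, we use its cycle matroid.
Duality exchanges $x$ and~$y$. Every matroid below is graphic or cographic, and we
follow Oxley~\cite{Oxley} on connectivity and 2-sums. If $q$ is a positive
integer then, up to an explicit factor, $T$ is the sum over all $q$-colourings of
$y$ raised to the number of monochromatic edges. Dually, for all~$q$,
\begin{equation}\label{eq:flow}
(x-1)^{|E|-r(E)}\,T(G;x,y)=\sum_{A\subseteq E}x^{|E\setminus A|}F((V,A);q).
\end{equation}

\subsection{Signs and approximation}

\begin{description}
\item[Name] $\sign(x,y)$.
\item[Instance] A graph $G$.
\item[Output] Whether $T(G;x,y)$ is positive, negative or zero.
\end{description}

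Hardness is under polynomial-time Turing reductions. A randomised approximation
scheme for~$f$ returns, with probability at least $\frac34$, a number between
$e^{-\varepsilon}f$ and $e^{\varepsilon}f$. It is an FPRAS if its running time is
polynomial in the input size and $1/\varepsilon$. Call a point \emph{easy} if the
sign is in FP there and $T$ has such a scheme relative to an NP oracle.

A \emph{positive sum} is a sum, over strings of polynomial length, of
non-negative rationals computable in polynomial time. Scaling and rounding the
terms approximates it by a \#P function, so it can be approximated with an NP
oracle~\cite{Stock}.

\subsection{Previous work on the sign of the Tutte polynomial}\label{sec:prev}

Exact evaluation is in FP when $q=1$ and at the special points $(1,1)$, $(-1,-1)$,
$(-1,0)$ and $(0,-1)$. At all other rational points it is \#P-hard~\cite{JVW}.
The quadrant $x,y\ge0$ is easy, by the spanning-tree expansion~\cite{GJ08,GJ14}.
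We use the following hardness results.

\begin{theorem}[Goldberg and Jerrum \cite{GJ14}]\label{thm:GJ}
For rational $x$ and $y$, $\sign(x,y)$ is \#P-hard in each of these cases.
\begin{enumerate}[(i)]
\item $\min(x,y)\le-1$, $\max(x,y)<0$ and $(x,y)\ne(-1,-1)$.
\item $\min(x,y)<-1$ and $\max(x,y)>1$.
\item $x<-1$, $0\le y<1$ and $q$ is not an integer.
\item $y<-1$, $0\le x<1$ and $q<4$ is not an integer.
\item $|x|,|y|<1$ and $q>32/27$.
\end{enumerate}
\end{theorem}

The same paper proves hardness in the triangles $y<-1-2x$ and $x<-1-2y$ of the
open square, for $q\ne1$. It also shows that the strips with $q<0$ are easy, as
are the points of $\calD$ with $x+y>0$.

The easy cases rest on work of Jackson and Sokal~\cite{JSok}, who fix the sign by
combining deletion--contraction with series and parallel reduction. That method is
the basis of Section~\ref{sec:reductions}. The interval that defines $\calD$, and
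the iteration that escapes from it, come from their study of the ``diamond map''.
They determine the sign on subintervals, and conjecture extensions for large
2-connected graphs.

On the algorithmic side, there are recent FPRASes for perfect
matchings~\cite{PM}, which by~\cite{GJ08} covers $q=2$, $y<-1$, and for acyclic
orientations~\cite{NBC1,NBC2}. We do not use them.

\section{Regions of the Tutte plane}

Theorem~\ref{thm:main} follows from six statements. The first three are proved in
Section~\ref{sec:reductions} and the others in Section~\ref{sec:hard}. As
in~\cite{GJ08}, a point \emph{shifts to} another if replacing every edge by a
fixed two-terminal graph simulates the second point, up to an explicit non-zero
factor. Shifts preserve~$q$, and a point that shifts to a hard point is hard.

\begin{lemma}\label{lem:strip}
Every rational point of $\calS$ is easy.
\end{lemma}

\begin{theorem}\label{thm:diamond}
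Every rational point of $\calD$ is easy. If $q\ne1$, then $T(G;x,y)$ has the sign
of $1-q$ for every loopless 2-connected $G$ whose treewidth exceeds a constant
depending only on~$q$.
\end{theorem}

\begin{theorem}\label{thm:boundary}
Every rational point of $\calB$ is easy.
\end{theorem}

\begin{lemma}\label{lem:escape}
Let $x,y\in[-1,1)$ be rational, with $q\ne1$. Suppose that (i) $1<q<2$ and
$\min(x,y)=-1$, or that (ii) $q\le32/27$ and
$(x,y)\notin\calD\cup\calB\cup\Gamma$. Then $\sign(x,y)$ is \#P-hard.
\end{lemma}

\begin{lemma}\label{lem:q0}
If $q=0$ and $\min(x,y)<-1$, then $\sign(x,y)$ is \#P-hard.
\end{lemma}

\begin{lemma}\label{lem:flow}
Suppose $0\le x<1$ and $q>4$ is not an integer. If $F(K;q)<0$ for some graph $K$,
then $\sign(x,y)$ is \#P-hard. Otherwise it is in FP.
\end{lemma}

\subsection{The half-planes}

Suppose $\min(x,y)<-1$. Theorem~\ref{thm:GJ}(i),(ii) and Lemma~\ref{lem:q0} leave
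only the case in which the other coordinate lies in $[0,1)$. If $q$ is not an
integer, apply Theorem~\ref{thm:GJ}(iii),(iv) or Lemma~\ref{lem:flow}.

If $q$ is an integer, the colouring expansion or~(\ref{eq:flow}) writes $T$ as an
explicit factor times a positive sum. Off the axes this sum is non-zero. On the
axes it counts proper $q$-colourings or nowhere-zero $q$-flows, with $q\ge3$. The
existence problem is NP-complete for colourings, and for flows with $q=3,4$. For
flows with $q\ge6$ it is in~P~\cite{Seymour}. For 5-flows it is in P if Tutte's
conjecture holds, and is NP-complete otherwise~\cite{Kochol}.

\subsection{The rest of the plane}

Suppose $x,y\ge-1$. After removing the positive quadrant, the strips $\calS$, the
hyperbola $q=1$ and the special points, we have $x,y\in[-1,1)$. If $q\le32/27$,
apply Theorems \ref{thm:diamond} and~\ref{thm:boundary} and
Lemma~\ref{lem:escape}(ii). If $q>32/27$, apply Theorem~\ref{thm:GJ}(v) in the
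open square, and Theorem~\ref{thm:GJ}(i) or Lemma~\ref{lem:escape}(i) on its
boundary. This proves Theorem~\ref{thm:main}.

\section{The reductions}\label{sec:reductions}

\subsection{The multivariate formulation}

Fix $q\ne1$ and put $\delta=1-q$. Give each element $f$ a \emph{weight} $y_f$, put
$u_f=1-y_f$, and define
\[P(M)=\sum_{A\subseteq E}(-q)^{r(E)-r(A)}(-1)^{|A|-r(A)}\prod_{f\in A}u_f.\]
If every weight is $y<1$, then $P(M)=(1-y)^{r(E)}T(M;x,y)$, which has the sign
of~$T$. The function $P$ is multiplicative over connected components. A loop
contributes $y_f$ and a coloop contributes $u_f-q$. For any other element $f$, let
$M_f^0$ be $M$ with $y_f$ reset to~0. Then
\begin{align}
P(M)&=P(M\setminus f)+u_fP(M/f)\label{eq:dc}\\
&=(1-y_f)P(M_f^0)+y_fP(M\setminus f)\label{eq:red}\\
&=P(M_f^0)-y_fP(M/f).\label{eq:blue}
\end{align}
Parallel elements may be merged, multiplying their weights.

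\begin{proof}[Proof of Lemma~\ref{lem:strip}]
By duality assume $x\ge1$ and $-1\le y<0$, so that $q\le0$. Factor out the loops.
Then repeatedly merge parallel elements, and either factor out a coloop or
apply~(\ref{eq:dc}). No loop is created, the weights stay in $[-1,1]$, and all
coefficients are non-negative. So we obtain a positive sum.

Consider the matroid after the first merging. If the elements with $u_f-q>0$
contain a basis, then the branch that deletes everything else is positive.
Otherwise $q=0$ and every term in the definition of $P$ vanishes.
\end{proof}

A \emph{network} $X=(M,e)$ is a connected matroid with at least two elements, all
weighted except for the \emph{root}~$e$. Define $c_X$ and $d_X$ by
$P(M)=\delta c_X-y_ed_X$, and put $y_X=d_X/c_X$ when $c_X\ne0$. In a 2-sum along
$e$, a subset of $X$ matters to the other side only through whether it spans~$e$.
Hence $X$ acts as a single element of weight $y_X$, with prefactor~$c_X$
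(see~\cite[\S4.6]{Sokal}). In particular, for the 2-sum of two networks along
their roots,
\begin{equation}\label{eq:glue}
P(X\oplus_2Y)=c_Xc_Y(\delta-y_Xy_Y).
\end{equation}
Two elements in series give
\begin{equation}\label{eq:series}
c=1+\delta-y_1-y_2,\qquad y=\frac{\delta-y_1y_2}{1+\delta-y_1-y_2}.
\end{equation}
Equivalently, when $q\ne0$, the coordinates $x_i=1-q/u_i$ multiply, and
$c=u_1u_2(1-x_1x_2)/q$.

We evaluate a network by the following \emph{procedure}. While $M$ has at least
three elements, write $M=M'\oplus_2L$ along an element $p$, where $e\in M'$ and
$L$ is as small as possible subject to having at least three elements. We allow
$(L,p)=(M,e)$. By minimality, $L$ is 3-connected.
\begin{itemize}
\item If $L$ has three elements, replace the series or parallel pair $L-p$ by a
single element.
\item Otherwise, apply~(\ref{eq:dc}) to some $f\in L-p$. Both minors are networks.
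\end{itemize}
The outcome is an expression
\begin{equation}\label{eq:leaves}
(c_X,d_X)=\sum_s w_s\,(1,y_s)
\end{equation}
over the branches~$s$, where $y_s$ is the last remaining weight. Each branch can
be followed in polynomial time. If all $w_s>0$ and all $|y_s|\le1$, then $c_X$ and
$c_X+d_X$ are positive sums. With an NP oracle we can then estimate $c_X$ to small
relative error and $y_X$ to small additive error. It remains to control the
cancellation in~(\ref{eq:glue}).

\subsection{Proof of Theorem~\ref{thm:diamond}}\label{sec:diamond}

The function $g(t)=(1+t)^2(1-t)$ decreases for $t\ge\frac13$, and
$g(\frac13)=32/27$. For $0<q\le32/27$, let $\rho\in[\frac13,1)$ solve $g(\rho)=q$,
and put $I=[-\rho,\rho^2]$. The hyperbola $(x-1)(y-1)=q$ passes through
$(-\rho,\rho^2)$ and $(\rho^2,-\rho)$. For $x<-\frac13$, the condition $y\ge x^2$
says that $q\le g(-x)$, that is, $x\ge-\rho$. So on this hyperbola
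\[(x,y)\in\calD\iff x\in I\iff y\in I.\]
The interval $I$ is closed under multiplication. Hence the procedure keeps all
weights in $I$, and all its coefficients are positive. Every network with weights
in $I$ therefore has $c_X>0$ and $y_X\in I$.

Taking a zero-weight element as the root, we see that a connected matroid with at
least two elements, weights in $I$, and some weight~0 has the sign of~$\delta$. We
will expand $P$ so that only one term lacks a zero weight. Put $\tau=1-\rho^2$ and
$k=\lceil4/(\tau|\delta|)\rceil$.

\begin{lemma}\label{lem:margin}
Let $H$ be a simple 3-connected graph of treewidth more than $4k$, with weights
in~$I$. Then some edge $f$ satisfies $P(H)/\delta\ge\frac12\tau\,c_{(H,f)}$.
\end{lemma}

\begin{proof}
Call an edge red if its weight is non-negative, and blue otherwise. We claim that
there is a set $D$ of $k$ edges that is either a blue matching, or a red set with
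$H\setminus D$ 2-connected.

Suppose not. Then fewer than $2k$ vertices cover the blue edges. Also, a maximal
red set $R$ with $H\setminus R$ 2-connected has fewer than $k$ edges. Remove the
cover and the ends of~$R$. Since fewer than $4k$ vertices are removed, a cycle
remains. Deleting any edge of this cycle destroys the 2-connectivity of
$H\setminus R$, yet all its vertices have degree at least~3 in $H\setminus R$.
This contradicts Mader's theorem~\cite{Mader} that every cycle of such critical
edges contains a vertex of degree~2.

To \emph{remove} an edge of $D$ means to delete it if red and to contract it if
blue. Removing any subset of $D$ leaves a connected matroid. In the blue case
this holds because $H$ is simple and 3-connected.

Apply (\ref{eq:red}) or~(\ref{eq:blue}), according to colour, to every edge
of~$D$. This gives $P(H)=\sum_{S\subseteq D}t_S$. Here $t_S$ is a non-negative
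multiple of the value obtained by giving weight~0 to $S$ and removing
$D\setminus S$. Thus $t_S/\delta\ge0$ whenever $S\ne\emptyset$.

For $f\in D$, let $X$ be the network with root $f$ that is left by removing $D-f$.
Weight~0 on $f$ gives the value $\delta c_X$. Removing $f$ gives
$c_X(\delta-y_X)$ or $c_Xy_X$, which is at most $2c_X$ in absolute value. The
coefficient of the first option is at least $\tau$, and that of the second is at
most~1. So $|t_{\{f\}}|\ge\frac12\tau|\delta|\,|t_\emptyset|$.

Summing over $f$ gives $\sum_{S\ne\emptyset}|t_S|\ge2|t_\emptyset|$. Hence
$P(H)/\delta\ge\frac12\sum_{S\ne\emptyset}t_S/\delta$. Finally, for any $f\in D$,
we have $\sum_{S\ni f}t_S/\delta\ge\tau P(H_f^0)/\delta=\tau c_{(H,f)}$.
\end{proof}

To prove the theorem, treat each block $G$ separately. If its treewidth is at most
$4k$, this can be recognised, and $T$ computed exactly, in polynomial
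time~\cite{Bod,Noble}.

Otherwise some 3-connected component $H$ of $G$ has treewidth more than $4k$. The
graph $G$ arises by substituting a network, possibly a single edge, for each edge
of~$H$. These networks have positive prefactors and weights in~$I$. Each edge of
$H$ thus gives a decomposition $G=X\oplus_2Y$. By Lemma~\ref{lem:margin}, one of
these has $(\delta-y_Xy_Y)/\delta\ge\tau/2$, so $P(G)$ has the sign of~$\delta$.
To approximate $P(G)$, estimate this ratio for every edge of~$H$, choose the
largest, and use~(\ref{eq:glue}).\qed

\subsection{Edges of weight $-1$}

For Theorem~\ref{thm:boundary} we may assume, by duality, that $y=-1$ and $0<q<1$.
We must then handle both graphic and cographic matroids.

Call an element \emph{odd} if its weight is~$-1$. This weight lies outside~$I$.
Two parallel odd elements merge to weight~1, and so cancel. Cancellation can
destroy connectivity, so the procedure must choose its elements with care.

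Let $L$ be 3-connected with at least four elements. Write $L\circ f$ for $L/f$
with all parallel pairs of odd elements deleted. Call $f$ \emph{safe} if
$L\circ f$ is connected and has the same rank as $L/f$. In that case
$P(L\circ f)=P(L/f)$. In a graph, a \emph{defect} is a pair of vertices that is not
joined by an odd edge. A \emph{near-clique} is the cycle matroid of a simple graph
with at most one defect.

\begin{lemma}\label{lem:safe}
Let $L$ be as above, possibly with one distinguished element $p$ that is not odd.
If $L$ is not a near-clique, then it has a safe element other than~$p$.
\end{lemma}

\begin{proof}
Suppose that every element other than $p$ is unsafe. The matroid $L$ is the cycle
matroid, or its dual, of a simple 3-connected graph $G=(V,E)$.

\emph{The graphic case.} For an edge $uv$, let $N(uv)$ be the set of neighbours of
the new vertex in $G\circ uv$. The graph $G-\{u,v\}$ is connected. So if $uv$ is
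unsafe, there is a vertex $b$ and a component $U$ of $G-\{u,v,b\}$ that misses
$N(uv)$. This component contains a neighbour of $u$, which must be joined to both
$u$ and $v$ by odd edges. Call $uv$ \emph{loose} if no 3-vertex cut contains both
its ends. An unsafe loose edge has $|N(uv)|\le1$.

There is a loose edge $uv\ne p$. Indeed, all edges of $K_4$ are loose, and a
larger 3-connected graph has at least $|V|/2$ contractible edges~\cite{AES}. Since
$|N(uv)|\le1$, we may assume that every other neighbour of $u$ is adjacent to~$v$.
Then $u$ lies in no 3-vertex cut: such a cut would miss $v$, while $u$ would have
neighbours in two components. Hence
\begin{equation}\label{eq:twin}
|N(uz)|\le1\quad\text{for every edge }uz\ne p.
\end{equation}
Let $K$ consist of $u$ and its neighbours.

Suppose $K\ne V$. The set $Z$ of vertices in $K$ with a neighbour outside $K$ has
at least three members. If $z\in Z$ and $uz\ne p$, then by~(\ref{eq:twin}) $z$ has
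just one outside neighbour $z^+$, and $uz'$ and $zz'$ are odd edges for all other
$z'\in K$. There are at least two such $z$, so all edges at $u$ are odd. The
conclusion therefore holds for every $z\in Z$.

Take $z\in Z$ with $zz^+\ne p$, and let $b$ and $U$ witness that $zz^+$ is unsafe.
Then $U$ contains a common neighbour of $z$ and $z^+$. This vertex lies in $Z$, so
$K\setminus\{z,b\}\subseteq U$. Thus every vertex of $K\setminus\{z,b\}$ has an odd
edge to~$z^+$. This forces $b=u$, $Z=K-u$ and $V=K+z^+$. Repeating the argument
with a second $z$ shows that $uz^+$ is the only defect, a contradiction.

Suppose instead that $K=V$. For a vertex $a$ in at least two defects, choose an
edge $az\ne p$, odd if possible. Then $a$ lies in two defects other than $az$.
Taking $a=u$ would contradict~(\ref{eq:twin}), so $u$ lies in at most one defect.
\begin{itemize}
\item If $ua$ is a defect, then (\ref{eq:twin}) shows that every defect
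contains~$a$. So $G-a$ is complete, and the edge $az$ chosen as above is loose,
with $|N(az)|\ge2$.
\item If $u$ lies in no defect, then the defects form a matching,
by~(\ref{eq:twin}). Let $ab$ and $cd$ be two of them. Then $ac$ is an odd edge with
$b,d\in N(ac)$. It is loose, because $u$ and $b$ are each adjacent to all other
vertices of $G-\{a,c\}$.
\end{itemize}
Both cases are contradictions.

\emph{The cographic case.} We may assume that $G$ is not planar. Now $L\circ f$
corresponds to deleting $f$ from $G$, and contracting each pair of odd edges that
forms a 3-edge cut with~$f$. In particular, every edge other than $p$ lies in a
3-edge cut.

Call a 3-edge cut \emph{proper} if both sides have at least two vertices. By
3-connectivity a proper cut is a matching. If there are no proper cuts, let $U=V$.
Otherwise let $U$ be a minimal side of a proper cut, subject to not containing
both ends of~$p$. In a 3-edge-connected graph, 3-edge cuts do not cross. So the
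only 3-edge cuts through an edge inside $U$ are the stars at its ends of degree~3.
Moreover, any triangle that meets $U$ lies inside~$U$.

For $f$ inside $U$, the graph $G\setminus f$ is 2-connected. So $f$ is safe
provided that each set $S$ of identified vertices induces a tree in
$G\setminus f$ and has $G-S$ connected. The second condition always holds when $S$
consists of a vertex $u$ of degree~3 and two neighbours $a,b$, since $u$ is a leaf
of the connected graph $G-\{a,b\}$. Hence, if no vertex of degree~3 in $U$ lay in a
triangle, every edge inside $U$ would be safe. So let $uab$ be a triangle inside
$U$, where $u$ has degree~3 and third neighbour~$u'$. Up to symmetry there are
three cases.
\begin{itemize}
\item Suppose $\deg a=3$ and $\deg b\ge4$. Exchanging $u$ and $a$ if necessary,
assume $ub\ne p$. The vertices $a$ and $u'$ are not adjacent, since otherwise
$\{b,u'\}$ is a cut. So $ub$ is safe.
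\item Suppose $\deg a,\deg b\ge4$. Then $ab$ lies in no 3-edge cut, so $ab=p$. As
$ub$ is unsafe, $au'$ is an edge. It lies inside $U$ and is not $p$, so
$\deg u'=3$. The first case now applies to the triangle $uu'a$.
\item Suppose $\deg a=\deg b=3$. The outer neighbours $u',a',b'$ are distinct. The
triangle is a side of a proper cut, so $U\ne V$ and $p$ is not in the triangle. If
two outer neighbours, say $u'$ and $a'$, are not adjacent, then $ua$ is safe:
the path $u'ubaa'$ is induced in $G\setminus ua$, and the triangle hangs by a
single edge in $G-\{u',a'\}$. Otherwise $u'a'b'$ is a triangle. As $G$ is not the
prism, $G-\{u',a',b'\}$ has a second component. The ends of each edge of $u'a'b'$
are then joined by four edge-disjoint paths, so none of these edges lies in a
3-edge cut.
\end{itemize}
Each case is a contradiction.
\end{proof}

The exceptional networks can be evaluated directly.

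\begin{lemma}\label{lem:clique}
Let $X$ be the network on $K_{k+2}$, $k\ge2$, in which all edges except the root
are odd. Then $c_X$ and $y_X$ are computable in polynomial time, $c_X\ge5$, and
$|y_X|\le\frac15$. Also $y_X\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi(z)=\cos z-\sin z$ and $a_k(s)=k!\,[z^k]\phi^{-s}$. In the colouring
expansion, a colour class of size $j$ has weight $(-1)^{j(j-1)/2}$, with
exponential generating function $\phi(-z)$. Split the colourings according to
whether the ends of the root agree, and use $\phi'^2=2-\phi^2$. This gives
\[c_X=2A_k-B_k,\qquad d_X=B_k,\qquad
\text{where } A_k=a_k(2-q),\quad B_k=a_k(-q).\]
These are polynomial identities, so they hold for all~$q$.

The series $-\phi'/\phi=\tan2z+\sec2z$ has non-negative coefficients. Hence so does
each polynomial $a_k(s)$, and $|B_k|\le A_k$. Differentiating $\phi^{-s}$ twice
gives
\[a_{k+2}(s)=2s(s+1)\,a_k(s+2)-s^2a_k(s).\]
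Therefore $|B_k|\le(2q\delta+q^2)A_{k-2}\le A_{k-2}$ and $A_k\ge3A_{k-2}$. Since
$A_0,A_1\ge1$, the two bounds follow. The zero of $\phi$ nearest the origin is the
simple zero $\pi/4$. So $A_k\sim Ck!\,k^{1-q}(4/\pi)^k$ for some $C>0$, and
$A_{k-2}/A_k\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

We first choose an interval $J$ for the weights that are not odd. The weight
in~(\ref{eq:series}) is monotone in each argument wherever its denominator is
positive, so it can be bounded by checking corners.

If $\delta\ge\frac13$, let $J=(-\delta,\delta)$. Two weights from $[-1,\delta)$ in
series have a positive prefactor. The new weight is at least
$-q/(4-q)\ge-\frac15$. It is less than $\delta$, because $x_1x_2>0$.

If $\delta<\frac13$, let $\sigma=\frac13+\frac\delta2$ and $J=[-\sigma,\sigma]$.
Two weights from $[-1,\sigma]$ in series have prefactor at least $\frac13$. The
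corner values of the new weight are
\[-\frac{q}{4-q},\qquad\frac{2+9\delta}{10+3\delta},\qquad
-\frac13+2\delta-\frac34\delta^2.\]
All three lie in $[-\sigma',\sigma']$, where
$\sigma'=\max\{\frac13,\frac{2+9\delta}{10+3\delta}\}<\sigma$.

Call a network \emph{tidy} if its weights lie in $J\cup\{-1\}$ and no two odd
elements are parallel. Modify the second step of the procedure as follows. If $L$
is a near-clique, with $p$ as its defect, replace it by one element using
Lemma~\ref{lem:clique}. Otherwise branch on a safe element $f\ne p$, using
$L\circ f$ in place of $L/f$.

Contraction may make an odd element of $L$ parallel to~$p$, and hence to an odd
element of~$M'$. We delete that pair too. This preserves rank and connectivity,
since each of the two elements is parallel to $p$ on its own side.

Every step preserves tidiness and has positive coefficients. So
in~(\ref{eq:leaves}) all $w_s>0$. If $X$ has at least two weighted elements, then
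also all $y_s\in J$.

Now consider the input matroid. Factor out loops, cancel parallel pairs (each unit
of lost rank contributes $-q$), and split into components. It remains to treat a
simple connected matroid $M$, with at least three elements, all of them odd.

If $\delta\ge\frac13$, take any root. Then $P(M)=\sum_sw_s(\delta+y_s)$ is a
non-zero positive sum, and we are done. From now on assume $\delta<\frac13$.

\begin{lemma}\label{lem:one}
A tidy network whose weighted elements are all odd has $c_X\ge1$.
\end{lemma}

\begin{proof}
Follow the procedure, always taking the deletion branch. Let $j$ count the weights
in~$J$. No step increases $3^jc_X$. Indeed, a step that raises $j$ has prefactor at
least~3. The only prefactor that can be below~1 is at least $\frac13$, and it
belongs to a series step that lowers~$j$. At the start $j=0$, and at the end
$c_X=1$.
\end{proof}

\begin{lemma}\label{lem:decay}
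Let $\theta(X)=\max\{|y_X|-\delta/\sigma,0\}$. Then $\theta(X)\to0$, uniformly over
tidy networks, as the rank of $X$ tends to infinity.
\end{lemma}

\begin{proof}
Suppose a tidy network $X_0$ has an element of weight~0. Give the root weight
$\pm\sigma$, and regard the zero element as the root instead. This shows that
$\delta\mp\sigma y_{X_0}>0$, so $\theta(X_0)=0$.

Now suppose $(c_X,d_X)=\alpha(c_{X_0},d_{X_0})+\beta(c_{X_1},d_{X_1})$, with
$\alpha,\beta\ge0$ and $X_1$ tidy. By convexity, $\theta(X)\le\lambda\theta(X_1)$,
where $\lambda=\beta c_{X_1}/c_X$. Parallel steps change neither $\theta$ nor the
rank. We find such an expression at every other step.

At a branching step on $f$, let $X_0$ be $X$ with $y_f=0$. By~(\ref{eq:dc}),
$c_{X_0}$ is the sum of the values of $c$ on the two branches. Use (\ref{eq:red})
if $y_f\ge0$, and (\ref{eq:blue}) otherwise. Since $-1\le y_f\le\frac12$, we get
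$\lambda\le\frac12$.

A series or clique step creates a weight $\pm t\sigma$ with
$0\le t\le\sigma'/\sigma$. Write it as a convex combination of $0$ and
$\pm\sigma$, giving $X_0$ and~$X_1$. As $c$ is affine and positive in this weight
on~$J$, we have $c_{X_1}\le2c_{X_0}$. Hence $\lambda\le2t/(1+t)$.

Continue with $X_1$ each time. The factors $\lambda$ are bounded away from~1. Only
a clique step lowers the rank by more than one, and its factor tends to~0 with the
size of the clique, by Lemma~\ref{lem:clique}. So the product of the factors tends
to~0 with the rank.
\end{proof}

There is a constant $r_1$ such that $P(M)$ is positive, and can be approximated,
whenever $M$ has rank at least $r_1$ and is of one of the following two kinds.
\begin{itemize}
\item $M$ is a near-clique. Then $P(M)=c_X(\delta\pm y_X)$, with $X$ as in
Lemma~\ref{lem:clique}.
\item $M$ is not 3-connected. Then $M=X\oplus_2Y$, where each network has at least
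two weighted elements, and $Y$ has the larger rank. The procedure on $X$ creates
only weights in $[-\sigma',\sigma']$, so $|y_X|\le\sigma'$. By
Lemma~\ref{lem:decay}, $\delta-y_Xy_Y\ge\frac12\delta(1-\sigma'/\sigma)$. Now
use~(\ref{eq:glue}).
\end{itemize}
Any other $M$ of rank at least $r_1$ has a safe element $f$, by
Lemma~\ref{lem:safe}. Equation~(\ref{eq:blue}) gives
\[P(M)=\delta\,c_{(M,f)}+P(M\circ f).\]
Here $M\circ f$ is again simple, connected and all odd, and its rank is one less.
Iterate until we reach a matroid $M_j$ that is of one of the two kinds, or has
rank below~$r_1$. Then $P(M)-P(M_j)$ is a positive sum, and it is at least
$\delta j$ by Lemma~\ref{lem:one}.

If $M_j$ has rank at least $r_1$, both parts are positive and can be approximated.
Otherwise $M_j$ is one of finitely many matroids, so $|P(M_j)|\le C$ for a
constant~$C$. If $M$ has rank at least $r_1+2C/\delta$, then $\delta j\ge2C$, so
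again $P(M)$ is positive and can be approximated. The remaining $M$ have bounded
size and are evaluated exactly.\qed

\section{\#P-hardness}\label{sec:hard}

\subsection{Escaping from the square}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Here $0<q<2$ and $q\ne1$. By Theorem~\ref{thm:GJ}(iii),(iv), it suffices to reach
a coordinate below~$-1$. We use only series and parallel composition, so $x$ and
$y$ play symmetric roles. Suppose that no such coordinate can be reached. Then
every reachable point with $x<1$ has $-1\le x\le1-q/2$.

(i) Say $y=-1$, so that adding a parallel edge negates a weight. Two edges in
series, followed by negation, give the weight $w=q/(4-q)>\frac13$. Its
$x$-coordinate $-s$ has $s>\frac12$. The equations $s=1$ and $s^2=1-q/2$ amount to
$q^2-8q+8=0$ and $(q^2-6q+4)^2=2(2-q)^3$. Both are monic over the integers, so
neither holds. Hence $s<1$ and $s^2<1-q/2$.

Let $w'\in[w,1)$ be reachable, with $x$-coordinate $-s'$. Then $s'\ne1$, since
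otherwise series composition with $w$ gives $x=s>1-q/2$. So $s'^2\le1-q/2$, and
$ss'<1-q/2$. Composing $w$ and $w'$ in series and negating therefore gives a weight
$w''<1$. As $\delta<0$,
\[w''=\frac{ww'-\delta}{1+\delta-w-w'}>\frac{w}{1-2w}\,w'.\]
The factor $w/(1-2w)$ exceeds~1, so iteration gives a contradiction.

(ii) By (i) and the definition of $\calB$, we may assume $x,y>-1$. In the notation
of Section~\ref{sec:diamond}, one coordinate is $-t_0$, with $\rho<t_0<1$. Squaring
a coordinate $-t$ makes the other coordinate $-h(t)$, where $h(t)=q/(1-t^2)-1$. On
$(\rho,1)$ we have $q>g(t)$, so $h(t)>t$. Also $h(t)\to\infty$ as $t\to1$. Hence
the sequence $t_{i+1}=h(t_i)$ reaches a first value $t_j\ge1$, and by assumption
$t_j=1$.

By (i) we may assume $q<1$. If $j=1$, then $q=2(1-t_0^2)$ and the point lies
on~$\Gamma$. So $j\ge2$. Put $a=t_{j-2}$ and $b=t_{j-1}$. Up to symmetry, we have
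reached the weight $-a$ and the points $(-b,a^2)$ and $(b^2,-1)$. Negating $-a$
gives the weight $a>a^2$, whose $x$-coordinate $-s$ has $b<s\le1$. Series
composition with $(-b,a^2)$ gives $x=sb\in(b^2,1)$, and so $y<-1$.
\end{proof}

\subsection{The case $q=0$}

The proof adapts the bisection argument of~\cite{GJ08,GJ14}.

\begin{proof}[Proof of Lemma~\ref{lem:q0}]
Passing to cographic matroids if necessary, assume $y=1$ and $x<-1$. Let $Q(M)$ be
the sum, over independent sets, of the product of element activities~$w_f$. With
all activities equal to $1/(x-1)$, it is $(x-1)^{-r(E)}T(M;x,1)$.

Activities add in parallel. A series class of size $k$ simulates the activity
$1/(x^k-1)$, with an explicit non-zero prefactor. Taking $k=2$ gives an activity
$w>0$. Odd $k$ give negative activities that decay geometrically. By summing these
greedily, we can simulate any activity in $[-B,0]$ to within $2^{-N}$, using a
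number of elements polynomial in $B$ and~$N$.

Let $M$ have $m$ elements of activity $w$, and let $e$ not be a loop. Put
$R=Q(M\setminus e)/Q(M/e)$. An independent set of $M\setminus e$ that spans $e$
becomes independent in $M/e$ on removing one suitable element, so
$1\le R\le1+mw$.

If $e$ is given activity $-z$, then $Q$ has the sign of $R-z$. Bisection with the
sign oracle therefore finds $R$ to polynomially many bits. Since $R$ is a rational
of polynomial size, continued fractions recover it exactly. This gives
$Q(M)/Q(M\setminus e)=1+w/R$. Deleting the non-loop elements in turn yields $Q(M)$,
and hence $T(M;x^2,1)$. For graphs, that is an evaluation at $(x^2,1)$ or
$(1,x^2)$, which is \#P-hard~\cite{JVW}.
\end{proof}

\subsection{The flow region}

Particular graphs with negative flow polynomials are used as gadgets
in~\cite{GJ14}. The point here is that a minimal one always works.

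\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The flow polynomial of a bridgeless graph is monic with integer coefficients, so
it does not vanish at~$q$. Suppose no flow polynomial is negative at~$q$. Then the
right side of~(\ref{eq:flow}) is positive, unless $x=0$ and $G$ has a bridge, when
it is zero. So the sign is in FP.

Otherwise choose $K$ with $F(K;q)<0$ and as few edges as possible. Its matroid is
connected and has at least two elements. Fix an edge $e$, and put $a=F(K/e;q)$ and
$b=F(K\setminus e;q)$. Then $a>0$ by minimality, and $a-b=F(K;q)<0$. With all
edges at the point $(0,1-q)$, the network $(K,e)$ has weight
\[y'=\frac{(q-1)a}{qb-a}\in(0,1).\]
Long paths shift $(x,y)$ arbitrarily close to $(0,1-q)$. By continuity, $(x,y)$
shifts to a point $(x',y')$ with $0<y'<1$. There $x'<1-q<-1$, so
Theorem~\ref{thm:GJ}(iii) applies.
\end{proof}

\end{document}
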